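# The Loewner equation of the envelope of a CLE and Brownian excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu and Wu built a random curve from a CLE$_\kappa$ and a Poisson process of Brownian excursions governed by a boundary measure, and asked for its Loewner equation when $\kappa\neq4$. We find this equation for every $\kappa\in[8/3,4]$. It describes the whole curve for positive step functions. It also covers every measure with constant density near the starting point, until the curve hits the boundary beyond that stretch. The drift is the logarithmic derivative of an explicit, everywhere convergent series. The same series describes the boundary of any regular one-sided conformal restriction measure, with any number of marked points, in terms of its total mass alone.

**Keywords:** Schramm–Loewner evolution, conformal loop ensemble, Brownian excursion, conformal restriction, null-vector equation.

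## 1 Introduction

Lupu and Wu [LW] associate a random chordal curve with a parameter $\kappa\in[8/3,4]$ and a boundary measure $\nu$. For $\kappa=4$ they identify it with a level line of the Gaussian free field. Their last open question asks for an equation for its driving function when $\kappa\ne4$, which was unknown even for piecewise constant $\nu$ [LW, Section 6, Question 6]. In this paper we find that equation. We derive it from a general principle: the boundary of a conformal restriction measure is an SLE whose drift is obtained from the total mass of the measure by a universal series.

We first recall the curve. Fix $\kappa\in[8/3,4]$ throughout. Let $\mathbb H$ be the upper half-plane and $\mathbb R_-=(-\infty,0]$. Let $\mu_{x,x'}$ be the measure on Brownian excursions from $x$ to $x'$ in $\mathbb H$, with total mass $1/(\pi(x-x')^2)$. Let $\nu\ge0$ be a measure on $\mathbb R_-$ with $\int\nu(dx)/(1+x^2)<\infty$.

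Sample a Poisson process of intensity $\frac12\iint\mu_{x,x'}\,\nu(dx)\nu(dx')$. Attach to it the loops of an independent CLE$_\kappa$ that it meets (there are none if $\kappa=8/3$). The right boundary of the union of this set with $\mathbb R_-$ is a continuous curve $\eta_\nu$ from $0$ to $\infty$, the *envelope*.

For a curve $\eta$ with Loewner maps $g_t$ and driving function $W_t$, let $o_t$ be the leftmost point of $\{0\}\cup(\eta[0,t]\cap\mathbb R)$. We write
$$V_t=g_t(o_t-),\qquad Y_t=W_t-V_t,\qquad \phi_t=g_t-V_t .$$

### 1.1 The driving function of the envelope

Given $\alpha>0$, define $\rho>-2$ and $\theta>0$ by
$$\alpha=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa},\qquad \theta=\frac{2(\rho+2)}{\kappa}.\tag{1.1}$$
Let $\mathcal X_N=\{\mathbf x:0>x_1>\dots>x_N\}$, with the convention $x_0=0$. Given $\mathbf h\in\mathbb R^N$, set
$$\mathcal D_r=\sum_{i=1}^N\Big(\frac{2x_i}{r-x_i}\,\partial_{x_i}+\frac{2rh_i}{(r-x_i)^2}\Big),\qquad k(y,r)=\frac2\kappa\,r^{\theta-1}\int_r^y s^{-\theta}\,ds .\tag{1.2}$$
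To a real-analytic function $F$ on $\mathcal X_N$ we associate the series
$$Z(y,\mathbf x)=F(\mathbf x)+\sum_{n\ge1}\ \int\limits_{0<r_1<\dots<r_n<y}k(y,r_n)k(r_n,r_{n-1})\cdots k(r_2,r_1)\,\big(\mathcal D_{r_n}\cdots\mathcal D_{r_1}F\big)(\mathbf x)\,d\mathbf r .\tag{1.3}$$
We will see that its $n$-th term is $O(C^n/n!)$, locally uniformly on $[0,\infty)\times\mathcal X_N$. Its sum is analytic and solves
$$\tfrac\kappa2\,y\,\partial_y^2Z+(\rho+2)\,\partial_yZ=\mathcal D_yZ,\qquad Z(0,\cdot)=F.\tag{1.4}$$
This is the null-vector equation of [BPZ] for $y^{\rho/\kappa}Z$, with $F$ as Cauchy datum. The associated Loewner equation is
$$dW_t=\sqrt\kappa\,dB_t+\Big(\frac{\rho}{Y_t}+\kappa\,\frac{\partial_yZ}{Z}\big(Y_t,\phi_t(\mathbf x)\big)\Big)dt,\qquad dV_t=-\frac{2\,dt}{Y_t},\tag{1.5}$$
with $Y\ge0$ instantaneously reflected at $0$.

**Theorem 1.1.** *Let $\nu=u\,dx$, where $u=\sqrt{2\pi}\sum_{i=0}^Nq_i\mathbf 1_{(-\infty,x_i)}$ is positive on $(-\infty,0)$. Take*
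$$\alpha=q_0^2,\qquad h_i=q_i^2,\qquad F(\mathbf x)=\prod_{0\le i<j\le N}(x_i-x_j)^{2q_iq_j}.$$
*Let $T$ be the first time at which $\eta_\nu$ hits $(-\infty,x_1]$.*

1. *We have $Z>0$, and the driving function of $\eta_\nu$ solves (1.5) on $[0,T)$.*
2. *On $\{T<\infty\}$, given $\eta_\nu[0,T]$, the image of the rest of the curve under $\phi_T$ is the envelope for the step function $u\circ\phi_T^{-1}$, which has fewer jumps.*

So at most $N+1$ explicit equations describe the whole curve. No extra term appears when the curve touches the boundary.

We now turn to measures. Let $\varphi_r^t$ be the flow of the vector field $b_r(z)=2z/(z-r)$. For a functional $\mathsf F$ of conformal maps, let $\mathcal S[\mathsf F](y)$ be the series (1.3) with $F(\mathbf x)$ replaced by $\mathsf F(\mathrm{id})$ and $(\mathcal D_{r_n}\cdots\mathcal D_{r_1}F)(\mathbf x)$ replaced by
$$(-1)^n\,\partial_{t_1}\cdots\partial_{t_n}\mathsf F\big(\varphi_{r_1}^{t_1}\circ\cdots\circ\varphi_{r_n}^{t_n}\big)\big|_{\mathbf t=0}.$$
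Suppose that $\nu=a\,dx+\nu_1$, with $a>0$ and $\nu_1$ a signed measure supported in $(-\infty,-\ell]$ for some $\ell>0$. Set $\alpha=a^2/2\pi$ and
$$H_\phi(x,x')=\frac{\phi'(x)\phi'(x')}{(\phi(x)-\phi(x'))^2}-\frac1{(x-x')^2},$$
$$\mathsf F_\nu(\phi)=\exp\Big(\frac1{2\pi}\iint H_\phi\,d\nu_1\,d\nu_1+\frac a\pi\int\Big(\frac{\phi'(x)}{\phi(x)}-\frac1x\Big)\nu_1(dx)\Big),\qquad \Psi_\nu=\mathcal S[\mathsf F_\nu].\tag{1.6}$$
Let $\nu_t$ be the image under $\phi_t$ of the measure $\phi_t'(x)\nu(dx)$ on $(-\infty,o_t)$.

**Theorem 1.2.** *For such $\nu\geq0$, the function $\Psi_\nu$ is analytic and positive on $[0,\infty)$. Until $\eta_\nu$ hits $(-\infty,-\ell]$, its driving function solves (1.5) with the term $(\partial_yZ/Z)(Y_t,\phi_t(\mathbf x))$ replaced by $(\Psi_{\nu_t}'/\Psi_{\nu_t})(Y_t)$.*

Atoms and singular parts are allowed in $\nu_1$. For a measure with no constant stretch at the origin we do not obtain a differential equation. Its envelope is only identified, through [LW, Theorem 1.2], as the limit in law of the explicit curves of Theorem 1.1.

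### 1.2 Restriction measures with many marked points

A *left hull* is a closed connected set $L\subset\overline{\mathbb H}$ such that $L\cap\mathbb R=\mathbb R_-$ and $\mathcal O_L=\mathbb H\setminus L$ is connected. Let $\mathcal Q$ be the family of compact hulls $A$ with $A\cap\mathbb R\subset(0,\infty)$, including the empty set. For $A\in\mathcal Q$, let $\Phi_A:\mathbb H\setminus A\to\mathbb H$ be conformal, with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity. The events $\{L\cap A=\emptyset\}$ form a $\pi$-system, and we use the $\sigma$-field that they generate.

Let $\Lambda$ be the multiple of the Brownian loop measure in $\mathbb H$ whose loop soup produces CLE$_\kappa$, with $\Lambda=0$ for $\kappa=8/3$. Write $\Lambda[L,A]$ for the mass of the loops meeting both sets, and put
$$e_A(L)=\mathbf 1_{\{L\cap A=\emptyset\}}\exp\Lambda[L,A].$$

A *restriction family* with exponents $(\alpha,\mathbf h,\beta)$ is a measurable family $(\mathbf M_{\mathbf x})_{\mathbf x\in\mathcal X_N}$ of finite non-zero measures on left hulls with two properties.

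- **(R1)** For $c>0$, $\mathbf M_{c\mathbf x}$ is $c^{\beta-\alpha-\sum h_i}$ times the image of $\mathbf M_{\mathbf x}$ under $z\mapsto cz$.
- **(R2)** For $A\in\mathcal Q$, the image of $e_A\mathbf M_{\mathbf x}$ under $\Phi_A$ is $\Phi_A'(0)^\alpha\prod_i\Phi_A'(x_i)^{h_i}\,\mathbf M_{\Phi_A(\mathbf x)}$.

Its *partition function* is the total mass $F(\mathbf x)=|\mathbf M_{\mathbf x}|$. The family is *regular* if $F$ is real-analytic and, for some $C$ and $p$,
$$F(\mathbf x)\le C\prod_{0\le i<j\le N}\max\big(x_i-x_j,(x_i-x_j)^{-1}\big)^p .$$
The number $\beta$ is the exponent at infinity. It vanishes when infinity is not a marked point, which is a choice of coordinates.

**Theorem 1.3.** *Consider a regular restriction family with $\alpha>0$ and $\beta=0$, and let $Z$ be the series (1.3) built from its partition function. Then $Z>0$. For every $\mathbf x$, under $\mathbf M_{\mathbf x}/F(\mathbf x)$, the right boundary of $L$, followed from $0$ until it approaches $(-\infty,x_1]\cup\{\infty\}$, is a simple curve whose driving function solves (1.5).*

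No Markov property and no regularity of the boundary are assumed. Both are part of the conclusion.

**Corollary 1.4.** *Take finitely many independent Brownian excursions in $\mathbb H$. Let the $m$-th one join two distinct points $p_m,p_m'$ of $\{0,x_1,\dots,x_N\}$. Let $\alpha\geq1$ and $h_i$ be the numbers of endpoints at $0$ and at $x_i$. Then the outer boundary of their union, started from $0$, is described as in Theorem 1.3, with $\kappa=8/3$ and $F=\prod_m(p_m-p_m')^{-2}$.*

Indeed, the product of the measures $\pi\mu_{p_m,p'_m}$ induces a regular restriction family with this partition function.

Let us compare with earlier work.

- For constant $\nu$, the envelope is SLE$_\kappa(\rho)$ [LSW, W, WW]. For $\kappa=4$ and step functions it is a level line of the free field [ALS], and [LW] extends this to measures.
- Restriction measures with two marked points are determined in [LSW] for $\kappa=8/3$, and in [CG, X] for other central charges.
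- With three marked points and $\kappa=8/3$, Qian [Q] found hypergeometric SLEs. She points out, building on [D], that from four points on the measures form an infinite-dimensional family, because they can be reweighted by conformal moduli of the sample. Theorem 1.3 gives one formula for all the regular ones.

The proof has three steps. First, when all marked points lie under a single piece of the hull, we show that the measure is SLE$_\kappa(\rho)$ weighted by moduli of that piece. This is a converse to Qian's remark, and is similar in spirit to [QW]. It uses a uniqueness argument of Cai and Gao [CG].

Second, the conditional expectation of the weight solves a Volterra equation, and we show that (1.3) is its only solution. We do so with Gevrey test functions, following Holmgren's classical idea; see [BG] for Fuchsian Cauchy problems. The Taylor coefficients of $Z$ obey the recursion known in conformal field theory for fusion with a degenerate field [BDIZ].

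Third, we reduce the general case to the first step by adding a thin layer of excursions.

Theorem 1.3 is proved in Section 4, and Theorems 1.1 and 1.2 in Section 5.

## 2 Preliminaries

### 2.1 Loop soups

We use the following results of [SW]. The outer boundaries of the outermost clusters of a loop soup of intensity $\Lambda$ form a CLE$_\kappa$. In the unit disc, the closures of these clusters avoid the boundary, and only finitely many have diameter larger than any given $\varepsilon$. We refer to these two properties as *local finiteness*.

We also use a standard fact about Brownian paths.

**(B)** If $C\cup\mathbb R$ is connected, then almost every Brownian loop or excursion that meets $\overline C\cap\mathbb H$ meets $C$.

The reason is that, just after hitting $\overline C$, the path draws small closed loops around the hitting point.

For an open set $D\subset\mathbb H$ and a set $K$, let $\mathrm{Cl}_D(K)$ be the union of $K$ and the loops of a soup in $D$ that are linked to $K$ by a finite chain.

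**Lemma 2.1.** *Let $D'\subset D$ and $G\ge0$. Let $\Lambda_{D,D'}(C)$ be the mass of the loops in $D$ that meet $C$ and do not lie in $D'$. Then*
$$\mathbb E\big[G(\mathrm{Cl}_D(K));\ \text{all linked loops lie in }D'\big]=\mathbb E\big[G(\mathrm{Cl}_{D'}(K))\,e^{-\Lambda_{D,D'}(\mathrm{Cl}_{D'}(K))}\big].$$

*Proof.* The soup in $D$ is a soup in $D'$ together with an independent family of other loops. The event on the left holds exactly when none of the other loops meets $\mathrm{Cl}_{D'}(K)$, and then the two sets agree. ∎

The next lemma is essentially the argument of [CG].

**Lemma 2.2.** *A finite measure $\mathbf N$ on left hulls is determined by the integrals $\mathbf N(e_A)$, $A\in\mathcal Q$.*

*Proof.* For $K\in\mathcal Q$, let $\widehat K$ be the filled closure of $\mathrm{Cl}_{\mathbb H}(K)$. It belongs to $\mathcal Q$ by local finiteness.

Fix $L$ disjoint from $K$, and apply Lemma 2.1 with $D=\mathbb H$ and $D'=\mathcal O_L$. The filled closure $K'$ of $\mathrm{Cl}_{D'}(K)$ is almost surely disjoint from $L$. By (B), the mass in the exponential equals $\Lambda[L,K']$, which is finite. Therefore $\mathbb E[e_{\widehat K}(L)]=1$.

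If $L$ meets $K$, this expectation is $0$. Hence $\mathbf N(L\cap K=\emptyset)=\mathbb E[\mathbf N(e_{\widehat K})]$, and these values determine $\mathbf N$. ∎

### 2.2 Poisson processes of excursions

A *step kernel* is a non-negative function
$$\sigma=2\pi\sum_{i,j=0}^Ns_{ij}\,\mathbf 1_{(-\infty,x_i)\times(-\infty,x_j)},\qquad s_{ij}=s_{ji}.$$
Set $\mu_\sigma=\frac12\iint\sigma(x,x')\mu_{x,x'}\,dx\,dx'$ and $F_\sigma(\mathbf x)=\prod_{i<j}(x_i-x_j)^{2s_{ij}}$.

By conformal covariance, the $\mu_{x,x'}$-mass of the excursions that meet $A$ is $-H_{\Phi_A}(x,x')/\pi$. Moreover $H_\phi=\partial_x\partial_{x'}\log\frac{\phi(x)-\phi(x')}{x-x'}$. Integrating gives
$$\exp\big(-\mu_\sigma(\text{excursions meeting }A)\big)=\frac{F_\sigma(\Phi_A(\mathbf x))}{F_\sigma(\mathbf x)}\prod_{i=0}^N\Phi_A'(x_i)^{s_{ii}}.\tag{2.1}$$
We will also use the standard bound
$$\mu_{x,x'}(\text{spherical diameter}>\delta)\le C_\delta\,(1+x^2)^{-1}(1+x'^2)^{-1}.\tag{2.2}$$

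Given a left hull $L$, let $\Xi$ be the union of a Poisson process of intensity $\mu_\sigma$. Let $L'$ be the smallest left hull containing $L$ and $\mathrm{Cl}_{\mathcal O_L}(\Xi)$, where the soup is independent of $\Xi$. For a restriction family $\mathbf M$, define $(\mathbf M\oplus\sigma)_{\mathbf x}$ as $F_\sigma(\mathbf x)$ times the measure of $L'$ when $L$ is sampled from $\mathbf M_{\mathbf x}$. The jump points of $\sigma$ are included among the marked points, in a fixed order, by giving them exponent $0$ in $\mathbf M$ if necessary.

**Lemma 2.3.** *The family $\mathbf M\oplus\sigma$ is a restriction family with partition function $FF_\sigma$ and exponents $\alpha+s_{00}$, $h_i+s_{ii}$ and $\beta+\sum_{i,j}s_{ij}$.*

*Proof.* Property (R1) is immediate. For (R2), note that $L'$ can avoid $A$ only if $L$ and $\Xi$ do. Given this, apply Lemma 2.1 with $D=\mathcal O_L$, $D'=\mathcal O_L\setminus A$ and $K=\Xi$.

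The hull $L''$ built from the soup in $D'$ avoids $A$, by local finiteness in $\mathbb H\setminus A$. By (B),
$$\Lambda[L'',A]=\Lambda[L,A]+\Lambda_{D,D'}(\mathrm{Cl}_{D'}(\Xi)).$$
So weighting $L'$ by $e_A$ has three effects. It weights $L$ by $e_A$, it multiplies the measure by (2.1), and it replaces the construction in $\mathbb H$ by the same construction in $\mathbb H\setminus A$. Now use (R2) for $\mathbf M$ and conformal invariance. ∎

Take for $\mathbf M$ the unit mass at $L=\mathbb R_-$, and $\sigma=u\otimes u$ with $u$ a step function. Then $L'$ is the hull bounded by $\eta_{u\,dx}$, because by (B) an excursion meets an outermost cluster exactly when it meets its outer boundary. So envelopes of step functions form regular restriction families.

### 2.3 Loewner chains and SLE$_\kappa(\rho)$

Under $\mathbb P^y$, let $Y\ge0$ start at $y$ and solve
$$dY_t=\sqrt\kappa\,dB_t+(\rho+2)\,dS_t,\qquad S_t=\int_0^t\frac{ds}{Y_s}.$$
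It is a multiple of a Bessel process of dimension $1+\theta>1$. Put $V=-2S$ and $W=V+Y$. The resulting Loewner chain is SLE$_\kappa(\rho)$ from $y$ with force point $0$. It is generated by a simple curve to infinity that avoids $(y,\infty)$; see [MS]. We have
$$d\phi_t(z)=b_{Y_t}(\phi_t(z))\,dS_t.\tag{2.3}$$
Let $\varsigma_y$ be the hitting time of $y$ by $Y$. The Green's function of the Bessel process gives, for bounded $f$,
$$\mathbb E^0\int_0^{\varsigma_y}f(Y_s)\,dS_s=\int_0^yk(y,r)f(r)\,dr.\tag{2.4}$$

We use two known theorems.

**Theorem 2.4** ([WW]; [LSW, W] for $\kappa=8/3$). *For $\nu=\sqrt{2\pi\alpha}\,dx$, the envelope is SLE$_\kappa(\rho)$ from $0$, with $\rho$ given by (1.1). It touches $(-\infty,0)$ if and only if $\rho<\kappa/2-2$.*

We write $\mathbf P$ for the law of the corresponding left hull. By Lemma 2.3 it satisfies (R1) and (R2), with $N=0$ and $\beta=\alpha$.

**Theorem 2.5** ([LW, Theorem 1.2, Proposition 1.3, Lemma 3.3]). *If $\nu_n/(1+x^2)\to\nu/(1+x^2)$ weakly on $[-\infty,0]$, then $\eta_{\nu_n}\to\eta_\nu$ in law, uniformly for the spherical metric. If $\nu$ has full support and no atoms, then $\eta_\nu$ is simple and has a continuous driving function.*

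Given $\ell>0$, which is $|x_1|$ unless stated otherwise, and large $R$, set
$$\mathsf U_R=\{z\in\overline{\mathbb H}:|z|<R,\ \operatorname{dist}(z,(-\infty,-\ell])>1/R\}.$$
Let $\tau_R$ be the exit time of $\mathsf U_R$.

Let $\gamma\subset L$ be a simple curve from $0$, stopped at $\tau_R$. We call it the *initial arc* of $L$ in $\mathsf U_R$ if every prime end on its right side, other than the tip, has a neighbourhood contained in $\mathcal O_L$. There is at most one such arc. Its existence and its value depend only on the component of $\mathcal O_L\cap\mathsf U_R$ adjacent to $(0,R)$.

**Lemma 2.6.** *Let random curves that reach $\partial\mathsf U_{R'}$ converge in law, uniformly up to reparametrization. Then, for all but countably many $R<R'$, the curves stopped at $\tau_R$ converge in law.*

*Proof.* Stopping at $\tau_R$ is continuous at every curve for which the monotone function $\tau_\cdot$ is continuous at $R$. For all but countably many $R$, this holds almost surely for the limit curve. ∎

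## 3 The Cauchy problem for the null-vector equation

### 3.1 Convergence of the series

Fix $\ell,y_*>0$. In the coordinate $\xi=-1/z$, the vector field $b_r(z)\partial_z$ becomes $2\xi^2(1+r\xi)^{-1}\partial_\xi$. It is holomorphic and bounded for $\xi$ in a complex neighbourhood of $[0,1/\ell]$ and $r$ in a bounded convex complex neighbourhood $\mathcal R$ of $[0,y_*]$.

Call a map *$\varepsilon$-small* if it has the form $\varphi_{r_1}^{t_1}\circ\cdots\circ\varphi_{r_n}^{t_n}$, with $r_j\in\mathcal R$, $t_j\in\mathbb C$ and $\sum|t_j|\le\varepsilon$. For small $\varepsilon$, these maps are univalent on a fixed neighbourhood of $[-\infty,-\ell]$ and asymptotic to $z$ at infinity. They are $O(\varepsilon)$-close to the identity in the coordinate $\xi$, uniformly in $n$.

**Lemma 3.1.** *Suppose that, on $\varepsilon$-small maps, $\mathsf F$ is bounded and holomorphic in $(\mathbf r,\mathbf t)$. Then $\mathcal S[\mathsf F]$ converges uniformly on $\mathcal R$ to a holomorphic function. If such functionals $\mathsf F_m$ converge to $\mathsf F$ pointwise and boundedly, then $\mathcal S[\mathsf F_m]\to\mathcal S[\mathsf F]$ locally uniformly on $\mathcal R$.*

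*Proof.* We have $\int_0^yk(y,r)r^n\,dr=\frac2\kappa\,y^{n+1}/((n+1)(n+\theta))$. Hence
$$\int_{0<r_1<\dots<r_n<y}k(y,r_n)\cdots k(r_2,r_1)\,d\mathbf r=\frac{(2y/\kappa)^n}{n!\,\theta(\theta+1)\cdots(\theta+n-1)}.\tag{3.1}$$
The kernel $k$ is homogeneous of degree $0$. So the substitution $r_j=yu_j$ extends each term holomorphically to $y\in\mathcal R$.

Cauchy's inequality on the polydisc $|t_j|\le\varepsilon/n$ bounds the mixed derivative by $(n/\varepsilon)^n\sup|\mathsf F|$. By (3.1), the $n$-th term is $O(C^n/n!)$. The last claim follows by dominated convergence. ∎

For $F>0$ analytic, put
$$\mathsf F_{\mathbf x}(\phi)=\frac{F(\phi(\mathbf x))}{F(\mathbf x)}\prod_i\phi'(x_i)^{h_i}.$$
Since $\mathcal D_r=-\sum_i\big(b_r(x_i)\partial_{x_i}+h_ib_r'(x_i)\big)$, we have $Z(y,\mathbf x)=F(\mathbf x)\,\mathcal S[\mathsf F_{\mathbf x}](y)$. The bounds of Lemma 3.1 are uniform for $\mathbf x$ in small complex neighbourhoods. So $Z$ is analytic and satisfies
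$$Z(y,\cdot)=F+\int_0^yk(y,r)\,\mathcal D_rZ(r,\cdot)\,dr.\tag{3.2}$$
Differentiating twice gives (1.4).

Now define
$$M_t=\mathcal S[\mathsf F_{\mathbf x}(\,\cdot\circ\phi_t)](Y_t)=\frac{Z(Y_t,\phi_t(\mathbf x))}{F(\mathbf x)}\prod_i\phi_t'(x_i)^{h_i}.\tag{3.3}$$
By (1.4), (2.3) and Itô's formula, $M$ is a local martingale under every $\mathbb P^y$, until $x_1$ is swallowed. Its differential is
$$dM_t=\sqrt\kappa\,\mathcal S[\mathsf F_{\mathbf x}(\,\cdot\circ\phi_t)]'(Y_t)\,dB_t.\tag{3.4}$$

Under $\mathbb P^0$ and for $t\le\tau_R$, the value $Y_t$ is bounded. By reflection and Koebe's theorem, the maps $\phi_t$ lie in a compact family of univalent maps near $[-\infty,-\ell]$, and $\phi_t(-\ell)$ is bounded away from $0$. So $M$ is bounded up to $\tau_R$, and Lemma 3.1 applies uniformly in $t\le\tau_R$.

**Definition 3.2.** A random left hull is *described by $M$* if, for every large $R$, it has an initial arc in $\mathsf U_R$ whose law is that of SLE$_\kappa(\rho)$ stopped at $\tau_R$ and weighted by $M_{\tau_R}$.

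Since $M$ is a martingale, the property for one stopping set implies it for all smaller ones. If $Z>0$, it implies (1.5), by Girsanov's theorem and (3.4).

### 3.2 Uniqueness

The formal adjoint of $\mathcal D_r$ is
$$\mathcal D_r^*f=\sum_i\big(b_r(x_i)\,\partial_{x_i}f+(1-h_i)\,b_r'(x_i)f\big).$$

**Lemma 3.3.** *Let $\zeta(y,\cdot)$, $y\ge0$, be a measurable family of signed Radon measures on $\mathcal X_N$. Assume that their variation on each compact set is locally bounded in $y$. Assume that for all $y\ge 0$ and $f\in C_c^\infty(\mathcal X_N)$,*
$$\zeta(y,f)=\int Ff\,d\mathbf x+\int_0^yk(y,r)\,\zeta(r,\mathcal D_r^*f)\,dr.\tag{3.5}$$
*Then $\zeta(y,d\mathbf x)=Z(y,\mathbf x)\,d\mathbf x$ for every $y$.*

*Proof.* By (3.2), the difference $\zeta_0=\zeta-Z\,d\mathbf x$ satisfies (3.5) with $F=0$. Iterating,
$$\zeta_0(y,f)=\int k(y,r_n)\cdots k(r_2,r_1)\,\zeta_0(r_1,\mathcal D_{r_1}^*\cdots\mathcal D_{r_n}^*f)\,d\mathbf r.\tag{3.6}$$

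Let $f$ be supported in a compact subset of $\{x_1\le-\ell\}$, and fix $C_0\ge2/\ell$. Say that $f$ has *type* $(C,n)$ if, for every multi-index $\mathbf j$,
$$|\partial^{\mathbf j}f|\le C\,C_0^{|\mathbf j|}\big((|\mathbf j|+n)!\big)^{3/2}.$$
For $x\le-\ell$ and $r\ge0$ we have $|b_r^{(l)}(x)|\le2\,l!\,\ell^{-l}$. We also have $\binom jl\,l!\,(m-l)!\le m!$ for $l\le j\le m$. Leibniz's rule then shows that $\mathcal D_r^*f$ has type $(C'C,n+1)$, where $C'$ depends only on $N$, $\mathbf h$, $\ell$ and $C_0$.

So if $f$ has type $(C,0)$, the test function in (3.6) is bounded by $C\,C'^n(n!)^{3/2}$. By (3.1), the right side of (3.6) tends to $0$ as $n\to\infty$. Thus $\zeta_0(y,\cdot)$ vanishes on all compactly supported Gevrey functions of order $3/2$. This class contains mollifiers, so $\zeta_0(y,\cdot)=0$. ∎

## 4 From restriction to the Loewner equation

Call a restriction family *covered* if $N\ge2$, $\beta=\alpha>0$, and $\mathbf M_{\mathbf x}$-almost every $L$ contains a neighbourhood of $[x_N,x_1]$ in $\overline{\mathbb H}$. In Sections 4.1 and 4.2 we fix a regular covered family.

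### 4.1 Covered families are weighted SLE$_\kappa(\rho)$

Let $x<0$ lie outside $\overline{\mathcal O_L}$. Let $I$ be the component of $(-\infty,0)\setminus\overline{\mathcal O_L}$ containing $x$. Let $\mathcal B$ be the component of $\mathbb H\setminus\overline{\mathcal O_L}$ adjacent to $x$; it is simply connected. Define $\psi_{L,x}:\mathcal B\to\mathbb H$ as the conformal map sending $I$ onto $(-\infty,0)$ and $x$ to $-1$.

By reflection, $\psi_{L,x}^{-1}$ is a univalent map of $\mathbb C\setminus[0,\infty)$ into itself. The Schwarz–Pick lemma gives
$$\Delta_{L,x}:=|x|\,\psi_{L,x}'(x)\ge1 .$$
Under $\mathbf P$, these objects are almost surely defined for each fixed $x$, since some excursion jumps over $x$.

**Proposition 4.1.** *There is a Radon measure $\Gamma$ on $\{\mathbf m:-1>m_2>\dots>m_N\}$ such that*
$$\mathbf M_{\mathbf x}(dL)\,d\mathbf x=\mathbf P(dL)\,\mathcal Y_L(d\mathbf x).$$
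*Here, with $\psi=\psi_{L,x_1}$ and $x_i=\psi^{-1}(m_i)$ for $i\ge2$,*
$$\mathcal Y_L(f)=\int_{(-\infty,0)\setminus\overline{\mathcal O_L}}dx_1\int\Gamma(d\mathbf m)\,f(\mathbf x)\,\psi'(x_1)^{h_1}\prod_{i\ge2}\psi'(x_i)^{h_i-1}.\tag{4.1}$$

*Proof.* Let $\chi\ge0$ be a continuous, compactly supported function of $\mathbf m$, and let $\omega>0$. Write $\Delta=\Delta_{L,x_1}$. For $x_1<0$, define a measure on left hulls by
$$\mathbf N_{x_1}(dL)=\int dx_2\cdots dx_N\,\mathbf M_{\mathbf x}(dL)\,\chi\big(\psi(x_2),\dots,\psi(x_N)\big)\,\Delta^{-\omega}\,\psi'(x_1)^{-h_1}\prod_{i\ge2}\psi'(x_i)^{1-h_i}.$$
By (R1) and $\beta=\alpha$, its total mass does not depend on $x_1$.

We check that this mass is finite. Take $x_1=-1$. Where $\chi\neq0$, Koebe's distortion theorem gives $\psi'(x_i)\asymp\Delta$ and $x_i-x_j\asymp1/\Delta$ for $1\le i<j\le N$. Since $\Delta\ge1$, only a bounded set of $\mathbf x$ contributes. On that set, $F(\mathbf x)$ and the derivative factors are bounded by fixed powers of $1/(x_1-x_2)$, while $\Delta^{-\omega}\asymp(x_1-x_2)^\omega$. So the mass is finite for $\omega$ large, and $\omega$ can be chosen independently of $\chi$.

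Now let $\Phi=\Phi_A$. If $L\cap A=\emptyset$, then $\psi_{L,x_1}=\psi_{\Phi(L),\Phi(x_1)}\circ\Phi$. Apply (R2) and the chain rule. The factors $\Phi'(x_1)^{\pm h_1}$ cancel. For each $i\ge2$ one factor $\Phi'(x_i)$ remains, and it is the Jacobian of $x_i\mapsto\Phi(x_i)$. We obtain
$$\mathbf N_{x_1}(e_A)=|\mathbf N_{x_1}|\;\Phi'(0)^\alpha\Big(\frac{x_1\Phi'(x_1)}{\Phi(x_1)}\Big)^{-\omega}.$$

The finite measure $\Delta^{-\omega}\mathbf P$ satisfies the same identity, by (R1) and (R2) for $\mathbf P$. Lemma 2.2 gives $\mathbf N_{x_1}=\Gamma(\chi)\,\Delta^{-\omega}\mathbf P$, with a constant $\Gamma(\chi)$ independent of $x_1$. This constant is positive and linear in $\chi$, so it defines a Radon measure. Dividing out the weights and integrating in $x_1$ gives the claim. ∎

### 4.2 Identification of the weight

**Proposition 4.2.** *For a regular covered family, $Z\ge0$. For every $\mathbf x$, the hull with law $\mathbf M_{\mathbf x}/F(\mathbf x)$ is described by the martingale (3.3).*

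*Proof.* **Step 1: the Markov property.** Under $\mathbb P^y$, define a random measure $\mathcal Y$ by (4.1), with $\mathcal O_L$ replaced by the domain to the right of the curve. It is a functional of the path $Y$. Put $\zeta(y,f)=\mathbb E^y[\mathcal Y(f)]$. By Proposition 4.1, $\zeta(0,f)=\int Ff\,d\mathbf x$.

For $s\le t$, let $\phi_{s,t}=\phi_t\circ\phi_s^{-1}$, and define $\mathcal T_{s,t}$ by
$$(\mathcal T_{s,t}f)(\phi_{s,t}(\mathbf x))=f(\mathbf x)\prod_i\phi_{s,t}'(x_i)^{h_i-1}.$$
Suppose that $x_1<o_t$ on the support of $f$. The map $\phi_t$ sends $(-\infty,o_t)$ onto $(-\infty,0)$. It sends the pair $(\mathcal B,I)$ of $x_1$ to the pair of $\phi_t(x_1)$ for the shifted curve. By the chain rule and the substitution $x_1\mapsto\phi_t(x_1)$, the value $\mathcal Y(f)$ equals $\mathcal Y(\mathcal T_{0,t}f)$ evaluated on the shifted path. Hence, for every finite stopping time $\tau$,
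$$\mathbb E^y[\mathcal Y(f)\mid\mathcal F_\tau]=\zeta(Y_\tau,\mathcal T_{0,\tau}f)\quad\text{on the event that }x_1<o_\tau\text{ on }\operatorname{supp}f.\tag{4.2}$$
This holds for $f\ge0$, and also for signed $f$ once Step 2 is established.

**Step 2: local boundedness.** For $x<0$ we have $|b_r(x)|\le2$ and $|b_r'(x)|\le2/|x|$. Fix a compact set $\mathcal K\subset\mathcal X_N$. By (2.3), if $S_t-S_s\le\varepsilon$ with $\varepsilon$ small, then $\phi_{s,t}$ is $O(\varepsilon)$-close to the identity in $C^1$ at the coordinates of all points near $\mathcal K$. In particular, none of these coordinates is swallowed.

Take $f\ge0$ with compact support, equal to $1$ near $\mathcal K$, and take $\varepsilon$ small. On the event $\{S_{\varsigma_y}\le\varepsilon\}$ we have $\mathcal T_{0,\varsigma_y}f\ge\frac12$ on $\mathcal K$. So (4.2) gives, for $y\le y_*$,
$$\int Ff\,d\mathbf x\ \ge\ \tfrac12\,\zeta(y,\mathcal K)\,\mathbb P^0(S_{\varsigma_{y_*}}\le\varepsilon).$$
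The last probability is positive. Indeed, $\mathbb E^0S_{\varsigma_\delta}=\delta/(\rho+2)$ by (2.4), and from a small level $\delta$ the process can rise to $y_*$ arbitrarily fast while staying above $\delta/2$. Thus $\sup_{y\le y_*}\zeta(y,\mathcal K)<\infty$.

**Step 3: the Volterra equation.** Let $f\in C_c^\infty$ and $y\le y_*$. Let $\tau$ be the first time at which $Y=y_*$ or $S=\varepsilon$, with $\varepsilon$ small. Differentiating $\mathcal T_{s,\tau}f$ in $s$ and using (2.3), we get
$$f=\mathcal T_{0,\tau}f+\int_0^\tau\mathcal T_{s,\tau}\,\mathcal D^*_{Y_s}f\,dS_s.$$
All the test functions here are uniformly bounded and supported in one compact set.

Apply $\zeta(Y_\tau,\cdot)$ and take expectations. Use (4.2) at time $0$ for the first term, and after the Markov property at time $s$ for the second. Step 2 justifies Fubini's theorem. We obtain
$$\mathbb E^y\,\zeta(Y_\tau,f)=\zeta(y,f)+\mathbb E^y\int_0^\tau\zeta(Y_s,\mathcal D^*_{Y_s}f)\,dS_s.$$

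Start from $y=0$ and repeat this identity over successive increments of $S$ of size $\varepsilon$, until time $\varsigma_{y_*}$. The integrands are bounded and $\mathbb E^0S_{\varsigma_{y_*}}<\infty$, so we may pass to the limit. By (2.4), the result is (3.5) at $y_*$. Since $y_*$ is arbitrary, Lemma 3.3 gives $\zeta(y,d\mathbf x)=Z(y,\mathbf x)\,d\mathbf x$. In particular $Z\ge0$.

**Step 4: almost every $\mathbf x$.** By Proposition 4.1, for almost every $\mathbf x$ the hull is $\mathbf M_{\mathbf x}$-almost surely bounded by a simple curve. Fix rational $\ell$ and $R$. Let $f$ be supported in $\{x_1<-\ell\}$, and let $G$ be a bounded function of the curve stopped at $\tau=\tau_R$. Then
$$\int f(\mathbf x)\,\mathbf M_{\mathbf x}(G)\,d\mathbf x=\mathbb E^0\big[G\,\zeta(Y_\tau,\mathcal T_{0,\tau}f)\big]=\int f(\mathbf x)F(\mathbf x)\,\mathbb E^0[G\,M^{\mathbf x}_\tau]\,d\mathbf x.$$
Using countably many $G$, we get the conclusion for almost every $\mathbf x$. Call such points *good*.

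**Step 5: every $\mathbf x$.** Fix $\mathbf x$ and $R$, and choose distinct numbers $w_1,\dots,w_N>R+2$. For small $t_j>0$, the map $\Phi=\varphi_{w_1}^{t_1}\circ\cdots\circ\varphi_{w_N}^{t_N}$ is a composition of Loewner maps, by (2.3). So it equals $\Phi_A$ for a hull $A\in\mathcal Q$ close to $\{w_1,\dots,w_N\}$.

At $\mathbf t=0$, the Jacobian of $\mathbf t\mapsto\Phi(\mathbf x)$ is $\det\big(2x_i/(x_i-w_j)\big)$. This is a non-zero multiple of a Cauchy determinant. Hence there are such hulls $A_n$, with $\mathbf t\to0$, for which $\mathbf x^n=\Phi_{A_n}(\mathbf x)$ is good.

We have $e_{A_n}(L)\to1$ for every $L$, and $\mathbf M_{\mathbf x}(e_{A_n})\to F(\mathbf x)$ by (R2). By Scheffé's lemma, $e_{A_n}\mathbf M_{\mathbf x}\to\mathbf M_{\mathbf x}$ in total variation.

On the other hand, (R2) says that $e_{A_n}\mathbf M_{\mathbf x}$ is proportional to the image of $\mathbf M_{\mathbf x^n}$ under $\Phi_{A_n}^{-1}$. These maps tend to the identity uniformly on $\mathsf U_{R+1}$, and $M^{\mathbf x^n}_{\tau_{R+1}}\to M^{\mathbf x}_{\tau_{R+1}}$ boundedly. Lemma 2.6 then identifies the law of the initial arc under $\mathbf M_{\mathbf x}$, for all but countably many parameters smaller than $R$. Since $R$ is arbitrary, $\mathbf x$ is good. ∎

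### 4.3 Proof of Theorem 1.3

Let $\mathbf M$ be regular, with $\alpha>0$ and $\beta=0$. Fix $\mathbf x$ and $R$. Fix $z_1\in(x_1,0)$ such that $(-\infty,z_1]$ is at positive distance from $\mathsf U_R$. Choose $z_1>z_2>\dots>z_n$, distinct from the $x_i$, with $z_n<x_N$. Let $\delta$ be the mesh of the partition of $[0,-1/z_1]$ by the points $-1/z_j$. Consider the step kernel
$$\sigma=2\pi\Big(\mathbf 1_{(z_2,0)^2\setminus(z_1,0)^2}+\sum_{j=1}^{n-2}\mathbf 1_{(z_{j+2},z_j)^2}+\alpha\,\mathbf 1_{(-\infty,z_{n-1})^2}\Big).$$

**The new family is covered.** By Lemma 2.3, $\mathbf M\oplus\sigma$ is a regular family with exponent $\alpha$ at both $0$ and $\infty$. The first term of $\sigma$ produces infinitely many excursions jumping over $z_1$, and the last term does the same for $z_n$.

The $j$-th middle term produces a one-sided restriction sample of exponent $1$ over $(z_{j+2},z_j)$. By Theorem 2.4 with $\kappa=8/3$, its boundary is an SLE$_{8/3}(2/3)$, which does not touch this open interval. These intervals cover $(z_n,z_1)$. So the family is covered, and Proposition 4.2 applies to it.

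**The martingales converge as $\delta\to0$.** The functional of the new family is $\mathsf F_{\mathbf x}\mathsf F_\sigma$, where
$$\mathsf F_\sigma(\phi)=\frac{\phi'(z_2)\,z_2^2\,\phi(z_1)^2}{\phi'(z_1)\,z_1^2\,\phi(z_2)^2}\cdot\prod_{j=1}^{n-2}\frac{\phi'(z_j)\phi'(z_{j+2})(z_j-z_{j+2})^2}{(\phi(z_j)-\phi(z_{j+2}))^2}\cdot\phi'(z_{n-1})^\alpha .$$
Let $\phi$ range over a compact family of maps that are univalent near $[-\infty,z_1]$, do not vanish there, and are asymptotic to $z$. The first and last factors tend to $1$ uniformly. The $j$-th middle factor is Möbius invariant. Computed in the coordinate $\xi$, it equals $1+O((1/z_j-1/z_{j+2})^2)$. So $\mathsf F_\sigma\to1$ uniformly.

By Lemma 3.1, the martingales of the new families converge boundedly to $M$ at time $\tau_R$. The laws of their initial arcs therefore converge in total variation to the one required by Definition 3.2. The same convergence shows that $Z\ge0$.

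**The added layer rarely matters.** Realize the soup in $\mathcal O_L$ as part of a soup in $\mathbb H$. Let $\widehat{\mathsf U}$ be the closure of $\mathrm{Cl}_{\mathbb H}(\mathsf U_R)$. By local finiteness, it is compact and disjoint from $(-\infty,z_1]$.

Every added excursion has an endpoint in $(-\infty,z_1]$, and
$$\iint\sigma(x,x')\,(1+x^2)^{-1}(1+x'^2)^{-1}\,dx\,dx'\to0 .$$
By (2.2), with probability tending to $1$ no added excursion meets $\widehat{\mathsf U}$. On this event, $\mathcal O_L\cap\mathsf U_R$ and $\mathcal O_{L'}\cap\mathsf U_R$ have the same component adjacent to $(0,R)$. So $L$ and $L'$ have the same initial arc. This proves that $L$ is described by $M$.

**Strict positivity.** Let $y>0$. Under $\mathbb P^y$, the process $M$ is a non-negative local martingale started from $Z(y,\mathbf x)/F(\mathbf x)$. Since $Z(0,\cdot)=F>0$, there is a small $y'>0$ such that $Z(y',\cdot)>0$ near $\mathbf x$. With positive probability, $Y$ reaches $y'$ while $S$ is still arbitrarily small, and then $M>0$. A non-negative local martingale started from $0$ stays at $0$, so $Z(y,\mathbf x)>0$.

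Girsanov's theorem now gives (1.5). ∎

## 5 Identification of the envelope

### 5.1 Proof of Theorem 1.2

Choose non-negative step functions $u_n$ that equal $a$ on $(-\ell,0)$ and vanish near $-\infty$, such that $\nu^n=u_n\,dx$ satisfies $\nu^n/x^2\to\nu/x^2$ weakly on $[-\infty,-\ell]$. By Section 2.2, the envelope of $\nu^n$ belongs to a regular restriction family with $\alpha=a^2/2\pi$ and $\beta=0$. The integration that gave (2.1) shows that its functional $\mathsf F_{\mathbf x}$ is $\mathsf F_{\nu^n}$. By the proof of Theorem 1.3, this envelope is described by
$$M^n_t=\mathcal S[\mathsf F_{\nu^n}(\,\cdot\circ\phi_t)](Y_t).$$

Let $\phi$ be univalent and non-vanishing near $[-\infty,-\ell]$, and asymptotic to $z$. Then $x^2x'^2H_\phi(x,x')$ and $x^2(\phi'(x)/\phi(x)-1/x)$ extend continuously to $-\infty$. They are uniformly bounded when $\phi$ ranges over a compact family of such maps. So $\mathsf F_{\nu^n}\to\mathsf F_\nu$ pointwise and boundedly on these families.

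By Lemma 3.1, $\Psi_\nu$ is analytic and non-negative. Up to $\tau_R$, the martingales $M^n$ converge boundedly to
$$M_t=\mathcal S[\mathsf F_\nu(\,\cdot\circ\phi_t)](Y_t),$$
and the integrands in (3.4) converge boundedly as well. Theorem 2.5 and Lemma 2.6 show that $\eta_\nu$, stopped at $\tau_R$, is SLE$_\kappa(\rho)$ weighted by $M_{\tau_R}$.

The chain rule in (1.6) gives $\mathsf F_\nu(\phi\circ\phi_t)=\mathsf F_\nu(\phi_t)\,\mathsf F_{\nu_t}(\phi)$. Therefore
$$M_t=\mathsf F_\nu(\phi_t)\,\Psi_{\nu_t}(Y_t),\qquad dM_t=\sqrt\kappa\,\mathsf F_\nu(\phi_t)\,\Psi_{\nu_t}'(Y_t)\,dB_t.$$
The same limit shows that $M$ is a non-negative local martingale under every $\mathbb P^y$. Since $\Psi_\nu(0)=1$, the argument at the end of Section 4.3 gives $\Psi_\nu>0$. Girsanov's theorem concludes the proof. ∎

### 5.2 Proof of Theorem 1.1

For a step function we have $\mathsf F_\nu=\mathsf F_{\mathbf x}$, so $\Psi_\nu=Z(\cdot,\mathbf x)/F(\mathbf x)$. Part (1) is thus a special case of Theorem 1.2.

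For part (2), build the envelope from the loop soup. Let $\mathcal C$ be the union of $[x_1,0]$ and all loops and excursions linked to it by a finite chain. Reveal these paths one generation at a time. This shows that, given them, the other paths form a Poisson process whose intensity is restricted to the paths avoiding $\mathcal C$.

Put $p=\inf(\mathcal C\cap\mathbb R)$. Some excursion jumps over $x_1$, so $p<x_1$. Every point of $(p,x_1]$ lies under a chain, so the envelope avoids $(p,x_1]$. In particular, if $p=-\infty$ then $T=\infty$.

Suppose that $p>-\infty$. By (2.2) and local finiteness, $\overline{\mathcal C}$ is compact and $\overline{\mathcal C}\cap\mathbb R\subset[p,0]$. Let $D$ be the unbounded component of $\mathbb H\setminus\overline{\mathcal C}$. By (B), the paths in $D$ form a loop soup in $D$ and an independent process of excursions in $D$ with boundary intensity $u$ on $(-\infty,p)$. All the other remaining paths lie in bounded components.

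The envelope $\eta'$ of the configuration in $D$ runs from $p$ to $\infty$ and avoids the boundary arc of $D$ opposite to $(-\infty,p)$. So $\eta_\nu$ is the outer boundary of $\overline{\mathcal C}$ from $0$ to $p$, followed by $\eta'$. Since $\eta_\nu$ is simple, the first piece is $\eta_\nu[0,T]$, and $\phi_T$ maps $D$ onto $\mathbb H$. Conformal covariance gives part (2). ∎

### 5.3 Two closed forms

An analytic solution of (1.4) satisfies (3.2), so it equals $Z$ by Lemma 3.3. This identifies $Z$ in two cases.

**The case $\kappa=4$.** Here $\rho+2=4q_0$, and direct substitution shows that
$$Z(y,\mathbf x)=F(\mathbf x)\prod_{i=1}^N(1-y/x_i)^{q_i}$$
solves (1.4). So the envelope is an SLE$_4$ with force points $0^-,x_1,\dots,x_N$ of weights $4q_0-2,4q_1,\dots,4q_N$. This is the law of the level line found in [ALS], obtained here without the free field or a lattice approximation.

**A single jump.** Let $N=1$, and let $\rho'$ correspond to $\alpha'=(q_0+q_1)^2$ through (1.1). By scaling, $Z=F\cdot f(z)$ with $z=y/x_1\le0$, and (1.4) becomes
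$$\frac\kappa2f''+\Big(\frac{\rho+2}z+\frac2{z-1}\Big)f'=\Big(\frac{4q_0q_1}{z(z-1)}+\frac{2q_1^2}{(z-1)^2}\Big)f.$$
Let $d$ be a root of $\frac\kappa2d(d-1)+2d=2q_1^2$. The analytic solution with $f(0)=1$ is
$$f(z)=(1-z)^d\;{}_2F_1\Big(d+\frac{\rho-\rho'}\kappa,\ d+\frac{\rho+\rho'+8-\kappa}\kappa;\ \frac{2\rho+4}\kappa;\ z\Big).$$
For $\kappa=8/3$ this is a hypergeometric SLE of the kind introduced in [Q].

## 6 Some open questions

1. Does $\rho/y+\kappa\Psi_\nu'(y)/\Psi_\nu(y)$ extend continuously to measures with no constant stretch at the origin? This would give a differential equation for such envelopes away from the boundary.
2. Is every restriction family regular? We use analyticity to sum (1.3), and the power-law bound only in Proposition 4.1.
3. The series (1.3) converges for every $\kappa>0$ and $\rho>-2$. Does Theorem 1.3 hold for $\kappa<8/3$? Uniqueness results in this range appear in [X], but Lemma 2.3 needs a substitute.
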